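\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\toP}{\stackrel{\PP}{\longrightarrow}}

\begin{document}

\begin{center}
{\large\bf Brascamp--Lieb Constants of Random Subspaces:\\ Limit, Universality and Reciprocity}
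\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{center}
\begin{minipage}{0.85\textwidth}\footnotesize
Abstract: The Brascamp--Lieb constant of a family of linear maps is the value of an optimization problem over positive definite matrices, and it rarely has a closed form. In this paper we study it for $k$ independent random maps $\R^N\to\R^{y_tN}$ with exponents $c_t$, where $k$ and the rational numbers $y_t,c_t$ are fixed and $N$ is large. We prove that $N^{-1}\log\BL$ converges in probability to a constant $b(y,c)$, which is finite whenever some datum with these ratios has a finite constant. No spectral gap or stability is assumed, and the boundary of the Brascamp--Lieb polytope is included. The limit is the same for all standardized entry distributions with a bounded density and finite moments. Further, it obeys the reciprocity law $b(y,c)=b(c,y)$, so that dimension ratios and exponents can be interchanged. The results hold more generally for the capacity of random representations of any bipartite quiver. They cover Haar distributed subspaces, operator scaling of a fixed number of random matrices, and the maximized likelihood of the matrix normal model with a fixed sample size.
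\end{minipage}
\end{center}

\section{Introduction and main results}\label{s.intro}

\subsection{Main problem and matrix model}
Let $B_t:\R^N\to\R^{p_t}$, $t\in[k]:=\{1,\dots,k\}$, be linear surjections, and let $c_t>0$ satisfy $\sum_tc_tp_t=N$. The Brascamp--Lieb constant $\BL(B,c)\in(0,\infty]$ is the least number such that
\begin{align}\label{BLineq}
\int_{\R^N}\prod_{t=1}^kf_t(B_tx)^{c_t}\,{\rm d}x\le \BL(B,c)\prod_{t=1}^k\Big(\int_{\R^{p_t}}f_t\Big)^{c_t}
\end{align}
for all nonnegative integrable $f_t$. By Lieb's theorem \cite{Lieb}, Gaussian functions determine the constant:
\begin{align}\label{Lieb}
\BL(B,c)^{-2}=\inf_{X_1,\dots,X_k\succ0}\frac{\det\big(\sum_tc_tB_t^\top X_tB_t\big)}{\prod_t(\det X_t)^{c_t}} .
\end{align}
We are interested in its typical size. Specifically, let $k$ be fixed, let $p_t=y_tN$, and let the $B_t$'s be independent random matrices. The question is
\begin{align}\label{problem}
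\text{does $N^{-1}\log\BL(B,c)$ converge as $N\to\infty$, and on what does the limit depend?}
\end{align}

The constant is known exactly for some special data. Young's inequality was treated in \cite{Beckner,BL}. For geometric data, i.e., $B_tB_t^\top=I$ and $\sum_tc_tB_t^\top B_t=I$, the constant equals $1$ \cite{Barthe}. For general data, finiteness was characterized in \cite{BCCT}, and the constant was compared with invariant polynomials in \cite{Gressman}. The work \cite{GGOW} gave an algorithm for computing it and an upper bound that is exponential in the bit length of the input, up to a logarithmic factor in the exponent. In our setting that length is at least of order $N^2$.

For random data, the works we know of concern a perturbative regime. In \cite{KLR}, the constant is bounded for data that are nearly geometric and have a spectral gap. Such hypotheses were verified in \cite{KLR,FM} for random frames with many more vectors than dimensions. A related analysis of the matrix normal model with sufficiently many samples was given in \cite{FORW}. When $k$ is fixed, the data are not nearly geometric. Indeed, if the $P_t$'s are independent Haar projections of ranks $y_tN$, then
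\begin{align*}
N^{-1}\Tr\Big(\sum_tc_tP_t-I\Big)^2\toP\sum_tc_t^2y_t(1-y_t).
\end{align*}
Moreover, the infimum in \eqref{Lieb} need not be attained, and we have no a priori bound on the condition numbers of near minimizers. Hence asymptotic freeness of the $B_t$'s does not by itself give a lower bound for \eqref{Lieb}. To our knowledge, the existence of the limit in \eqref{problem} was not known outside cases that can be solved explicitly.

In this work we answer \eqref{problem} for all rational dimension ratios and exponents. It turns out that the two play symmetric roles, and the symmetry is also the mechanism of the proof. It is best seen in the language of quivers, which we now recall.

\subsection{Capacity and blow-up}
Fix a finite bipartite quiver with a set $\mathcal I$ of sinks and a set $\mathcal J$ of sources. Each arrow $a$ goes from $j(a)\in\mathcal J$ to $i(a)\in\mathcal I$, and parallel arrows are allowed. A \emph{representation} $A$ of dimension $\alpha=(\alpha_v)_{v\in\mathcal I\cup\mathcal J}$ is a family of real $\alpha_{i(a)}\times\alpha_{j(a)}$ matrices $A_a$. A \emph{weight} is a vector $\beta=(\beta_v)$ of positive integers. We call $\alpha$ and $\beta$ \emph{compatible} if
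\begin{align}\label{compatible}
\sum_{i\in\mathcal I}\alpha_i\beta_i=\sum_{j\in\mathcal J}\alpha_j\beta_j=:d(\alpha,\beta)>0 .
\end{align}
The following quantity goes back to \cite{Gurvits}; see \cite{CD} for quivers.

\begin{defin}[Capacity]
If the dimension of $A$ is compatible with $\beta$, we set
\begin{align}\label{cap}
\capa_\beta(A):=\inf_{X_i\succ0,\ i\in\mathcal I}\ \frac{\prod_{j\in\mathcal J}\det\big(\sum_{a:\,j(a)=j}\beta_{i(a)}A_a^\top X_{i(a)}A_a\big)^{\beta_j}}{\prod_{i\in\mathcal I}(\det X_i)^{\beta_i}} .
\end{align}
The pair $(\alpha,\beta)$ is \emph{feasible} if $\capa_\beta(A)>0$ for some $n\ge1$ and some $A$ of dimension $n\alpha$.
\end{defin}

\begin{defin}[Blow-up]
Let $A$ and $W$ be representations of dimensions $\alpha$ and $M\beta$. We denote by
\begin{align*}
Y(A,W):\ \bigoplus_{j\in\mathcal J}\R^{\alpha_j}\otimes\R^{M\beta_j}\longrightarrow\bigoplus_{i\in\mathcal I}\R^{\alpha_i}\otimes\R^{M\beta_i}
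\end{align*}
the matrix whose $(i,j)$ block is $\sum_{a:\,j\to i}A_a\otimes W_a$.
\end{defin}

Under \eqref{compatible}, this is a square matrix of size $Md(\alpha,\beta)$. Its determinant is a semi-invariant of the kind introduced by Schofield \cite{Schofield}. Notice that $Y(A,W)$ and $Y(W,A)$ differ by permutations of rows and columns, and thus
\begin{align}\label{symmetry}
|\det Y(A,W)|=|\det Y(W,A)| .
\end{align}

\subsection{Main results}

\begin{assumption}[Matrix entries]\label{a.entries}
The distribution $\mu$ on $\R$ has mean $0$, variance $1$, finite moments of all orders and a bounded density.
\end{assumption}

By the \emph{random representation} $A^{(n)}$ of dimension $n\alpha$ we mean the one whose entries are i.i.d.\ copies of $\xi/\sqrt n$, where $\xi\sim\mu$. We use the convention $\log0=-\infty$.

\begin{thm}\label{t.main}
Let $\alpha,\beta$ be compatible vectors of positive integers. There is $\gamma(\alpha,\beta)\in[-\infty,\infty)$, depending only on the quiver, $\alpha$ and $\beta$, such that for every $\mu$ satisfying Assumption \ref{a.entries},
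\begin{align*}
\frac1n\log\capa_\beta(A^{(n)})\toP\gamma(\alpha,\beta).
\end{align*}
It is finite if and only if $(\alpha,\beta)$ is feasible. Further,
\begin{align}\label{reciprocity}
\gamma(\alpha,\beta)=\gamma(\beta,\alpha).
\end{align}
\end{thm}

We next specialize to problem \eqref{problem}.

\begin{assumption}[Dimension ratios and exponents]\label{a.dim}
The vectors $y,c\in(0,1]^k$ are rational and $\sum_ty_tc_t=1$. The dimension $N$ tends to infinity through the integers for which all $y_tN$ are integers.
\end{assumption}

\begin{thm}\label{t.BL}
Let $B_t$, $t\in[k]$, be independent $y_tN\times N$ matrices whose entries are i.i.d.\ copies of $\xi/\sqrt N$, $\xi\sim\mu$. Under Assumptions \ref{a.entries} and \ref{a.dim},
\begin{align*}
\frac1N\log\BL(B,c)\toP b(y,c),
\end{align*}
where $b(y,c)\in(-\infty,\infty]$ does not depend on $\mu$ and satisfies
\begin{align*}
b(y,c)=b(c,y).
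\end{align*}
The limit is finite if and only if some datum with dimension ratios $y$ and exponents $c$ has a finite Brascamp--Lieb constant.
\end{thm}

\begin{remark}
Derksen and Weyman \cite{DW} proved an algebraic reciprocity: the dimension of a space of semi-invariants is unchanged when the dimension vector and the weight exchange roles. This accounts for the symmetry of the set on which $b$ is finite. Identity \eqref{reciprocity} concerns the value of the limit. The two optimization problems that it compares are in general posed on spaces of different dimensions, and it is an identity between limits only.
\end{remark}

For random subspaces, the reciprocity has an explicit correction. Set
\begin{align*}
h(x):=\frac{(1-x)\log(1-x)}{x}\quad(0<x<1),\qquad h(1):=0 .
\end{align*}

\begin{corollary}[Haar subspaces]\label{c.haar}
Let the rows of $O_t$ be an orthonormal basis of a Haar distributed subspace of $\R^N$ of dimension $y_tN$, independently for $t\in[k]$. Under Assumption \ref{a.dim},
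\begin{align}\label{haar}
\frac1N\log\BL(O,c)\toP b^\circ(y,c):=b(y,c)-\frac12-\frac12\sum_{t=1}^ky_tc_th(y_t),
\end{align}
and $b^\circ\ge0$. Moreover,
\begin{align}\label{haarrec}
b^\circ(y,c)=b^\circ(c,y)+\frac12\sum_{t=1}^ky_tc_t\big(h(c_t)-h(y_t)\big).
\end{align}
\end{corollary}

\begin{corollary}[Convexity and real exponents]\label{c.convex}
On the pairs allowed by Assumption \ref{a.dim}, $b$ is convex in $c$ for fixed $y$, and convex in $y$ for fixed $c$. For fixed rational $y$, let $\mathcal P(y)$ be the convex hull of the rational $c$ with $b(y,c)<\infty$. Then $N^{-1}\log\BL(B,c)$ converges in probability, for every real $c$ in the relative interior of $\mathcal P(y)$, to the continuous extension of $b(y,\cdot)$.
\end{corollary}

Our last application is to the matrix normal model. For observations $V_1,\dots,V_K$ of size $np\times nq$, twice the negative log-likelihood is, up to a constant,
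\begin{align*}
\mathcal L(\Sigma_1,\Sigma_2)=\sum_{a=1}^K\Tr\Sigma_1^{-1}V_a\Sigma_2^{-1}V_a^\top+Knq\log\det\Sigma_1+Knp\log\det\Sigma_2 .
\end{align*}
The parameters for which it is bounded below were determined in \cite{DM}.

\begin{corollary}[Matrix normal likelihood]\label{c.mle}
Fix positive integers $K,p,q$, and let the entries of the $V_a$'s be i.i.d.\ with a law satisfying Assumption \ref{a.entries}. Then $(Kn^2pq)^{-1}\inf_{\Sigma_1,\Sigma_2\succ0}\mathcal L$ converges in probability to a constant in $[-\infty,\infty)$ that does not depend on this law. The constant is finite if $\mathcal L$ is bounded below for some $n$ and some data.
\end{corollary}

All these results are derived from the following relation between the capacity and the determinant of a random blow-up.

\begin{thm}\label{t.det}
Fix a weight $\beta$, and let $W^{(M)}$ be the random representation of dimension $M\beta$, with entry distribution satisfying Assumption \ref{a.entries}. For $A$ of a dimension $\alpha$ compatible with $\beta$, write $d(A):=d(\alpha,\beta)$.
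\begin{itemize}
\item[(i)] For every $\delta>0$ there are sets $\Omega_M$ with $\PP(W^{(M)}\in\Omega_M)\to1$ such that
\begin{align*}
\frac1M\log|\det Y(A,W)|^2\le\log\capa_\beta(A)-(1-\delta)d(A)
\end{align*}
for all $W\in\Omega_M$ and all $A$ of all compatible dimensions.
\item[(ii)] For every fixed $A$ of compatible dimension,
\begin{align*}
\frac1M\log|\det Y(A,W^{(M)})|^2\toP\log\capa_\beta(A)-d(A).
\end{align*}
\end{itemize}
\end{thm}

\begin{remark}
Mai and Speicher \cite{MS} proved that the Fuglede--Kadison determinant of a matrix-valued semicircular element of size $m$ is $e^{-1/2}\capa^{1/(2m)}$. Part (ii) is a random matrix counterpart of their formula, and our reduction to balanced representations follows their method. The additional difficulty at finite $M$ comes from the small singular values.
\end{remark}

\begin{remark}
We do not obtain a closed formula for $\gamma$ in general, nor a rate of convergence. Irrational dimension ratios and discrete entry distributions are not covered.
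\end{remark}

\subsection{Proof strategy}
The proof of Theorem \ref{t.main} compares two ways of reading the single number $(nM)^{-1}\log|\det Y(A^{(n)},W^{(M)})|^2$. We fix one realization $W$ of large but finite size. By Theorem \ref{t.det} (i), the determinant then bounds the capacity of $A^{(n)}$ from below, for all $n$ at once. On the other hand, we may regard $W$ as the matrix of coefficients and $A^{(n)}$ as the random matrix. By \eqref{symmetry} and Theorem \ref{t.det} (ii), the determinant then converges as $n\to\infty$ to a value given by the capacity of $W$. Hence the lower limit of one sequence of normalized capacities is at least the upper limit of the other. Exchanging the two sequences gives convergence, universality and reciprocity together. The minimizers in \eqref{cap} for $A^{(n)}$ are never estimated.

For Theorem \ref{t.det}, we first rescale $A$ so that $Y^\top Y$ follows the Marchenko--Pastur law. This step is uniform in $A$ and gives (i). For (ii) we need to count the small eigenvalues of $Y^\top Y$. The general scheme is classical. We combine a net argument for the kernel of a submatrix \cite{RV08} with the negative second moment identity and interlacing \cite{TV}. For block matrices, as in the work \cite{CGH} on quadratic polynomials in Ginibre matrices, one must exclude degenerate tuples of kernel vectors. Here this is done by splitting $A$ into irreducible summands. For such a summand, a degenerate tuple would have to satisfy at least $M/2$ more random linear equations than it has free coordinates.

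\subsection{Notations and conventions}
We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_2$ for the Euclidean or Hilbert--Schmidt norm. For a representation, $\|W\|:=\max_a\|W_a\|$. The orthogonal projection onto a subspace $E$ is $\Pi_E$. We denote by $\mu_{\rm mp}$ the Marchenko--Pastur law on $[0,4]$, whose moments are the Catalan numbers and which satisfies $\int\log x\,{\rm d}\mu_{\rm mp}=-1$. The letter $C$ stands for positive constants that do not depend on $M$ and may change from line to line.

\subsection{Organization}
Section \ref{s.examples} illustrates the reciprocity. Section \ref{s.prelim} contains the preliminaries. Theorem \ref{t.det} is proved in Section \ref{s.det}, and the remaining results are proved in Section \ref{s.main}. The proofs of the lemmas are given in the Appendix.

\section{Examples}\label{s.examples}
In this section the entries are Gaussian. For a $yN\times N$ matrix $B$ with entries of variance $1/N$ and $y\in(0,1]$, $\det BB^\top$ is distributed as $\prod_{r=0}^{yN-1}(\chi^2_{N-r}/N)$ with independent factors. Therefore
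\begin{align}\label{wishart}
\frac1N\log\det BB^\top\toP\int_0^y\log(1-u)\,{\rm d}u=-y\big(1+h(y)\big).
\end{align}
The first two examples check the reciprocity by direct computation.

\subsection{H\"older's inequality and Fubini's theorem}
If all $y_t=1$, H\"older's inequality gives $\BL=\prod_t|\det B_t|^{-c_t}$, so $b=1/2$. In the reciprocal problem all exponents equal $1$. The $B_t$'s then stack to a square matrix $B$, and $\BL=|\det B|^{-1}$. Again $b=1/2$.

\subsection{Young and Loomis--Whitney inequalities}
Let $k=3$, $y_t=1/2$, $c_t<1$ and $\sum_tc_t=2$. Let $\Delta_t$ be the absolute determinant of the square matrix formed by the two maps other than $B_t$. A linear change of variables and the sharp Young inequality \cite{Beckner,BL} give
\begin{align*}
\BL(B,c)=\prod_{t=1}^3\Delta_t^{c_t-1}\Big(\frac{(1-c_t)^{1-c_t}}{c_t^{c_t}}\Big)^{N/4}.
\end{align*}
Hence
\begin{align}\label{young}
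b(y,c)=\frac12+\frac14\sum_{t=1}^3\big((1-c_t)\log(1-c_t)-c_t\log c_t\big).
\end{align}
In the reciprocal problem the ranks are $c_tN$ and the exponents are $1/2$. Orthonormal bases of the three kernels form a square matrix $F$, and the Loomis--Whitney inequality gives $\BL(O,y)=|\det F|^{-1/2}$. By \eqref{wishart}, $b^\circ(c,y)=-\frac14\sum_tc_t\log c_t$. Inserting this into \eqref{haar} recovers the right side of \eqref{young}.

\subsection{Five subspaces}
Let $k=5$, $y_t=1/2$ and $c_t=2/5$. Five equally spaced lines in $\R^2$ form a geometric datum, so the limit is finite. Here the subspaces depend on $5N^2/4>N^2$ parameters, and no change of variables reduces them to a fixed configuration. Corollary \ref{c.haar} shows that five Haar subspaces of dimension $2N/5$ with exponents $1/2$ also have a finite limit, and that it exceeds the previous one by exactly
\begin{align*}
\tfrac12\big(h(\tfrac12)-h(\tfrac25)\big)=\tfrac34\log\tfrac53-\tfrac12\log2 .
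\end{align*}

\section{Preliminaries}\label{s.prelim}
Throughout Sections \ref{s.prelim} and \ref{s.det}, the weight $\beta$ is fixed, and all dimensions are compatible with it. We first record three known estimates.
\begin{itemize}
\item[(F1)] There is $C_0$ such that $\PP(\|W^{(M)}\|\le C_0)\to1$. This follows from the convergence of the largest singular value of a matrix with i.i.d.\ entries and a finite fourth moment \cite{YBK}.
\item[(F2)] Let $\zeta$ have independent real coordinates with densities bounded by $K_0$. If $L$ has $m$ rows and $LL^\top\succeq\sigma^2I$, then $L\zeta$ has a density bounded by $(CK_0/\sigma)^m$, with an absolute constant $C$. This is \cite[Theorem 1.1]{RV15} followed by a linear change of variables.
\item[(F3)] For a nonzero polynomial $P$ on $\R^m$, there are $C,\theta>0$ such that the set $\{\|x\|_2\le1,\ |P(x)|\le u\}$ has volume at most $Cu^\theta$ for all $u>0$ \cite{CW}.
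\end{itemize}

\begin{defin}[Balanced representation]
We say that $A$ is \emph{balanced} if, for all $i\in\mathcal I$ and $j\in\mathcal J$,
\begin{align}\label{balanced}
\sum_{a:\,i(a)=i}\beta_{j(a)}A_aA_a^\top=I,\qquad\sum_{a:\,j(a)=j}\beta_{i(a)}A_a^\top A_a=I .
\end{align}
\end{defin}

In particular $\|A\|\le1$ for balanced $A$. The next two lemmas are standard in the theory of moment maps \cite{KN,King}. We prove them for completeness.

\begin{lemma}\label{l.scaling}
If $\capa_\beta(A)=0$, then $\det Y(A,W)=0$ for all $W$. Otherwise there is a balanced $A^0$ of the same dimension as $A$ such that, for all $M$ and all $W$ of dimension $M\beta$,
\begin{align*}
|\det Y(A,W)|^2=\capa_\beta(A)^M\,|\det Y(A^0,W)|^2 .
\end{align*}
\end{lemma}

Let $\cD(A)$ be the algebra of families $D=(D_v)$ of $\alpha_v\times\alpha_v$ matrices such that
\begin{align*}
D_{i(a)}A_a=A_aD_{j(a)},\qquad D_{i(a)}^\top A_a=A_aD_{j(a)}^\top\qquad\text{for all }a .
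\end{align*}
We call $A$ \emph{irreducible} if $\cD(A)$ contains no orthogonal projection other than $0$ and $I$.

\begin{lemma}\label{l.tight}
Let $A$ be balanced.
\begin{itemize}
\item[(i)] For subspaces $U_i\subset\R^{\alpha_i}$, $i\in\mathcal I$, put $U_j:=\sum_{a:\,j(a)=j}A_a^\top U_{i(a)}$. Then
\begin{align*}
\sum_{j\in\mathcal J}\beta_j\dim U_j\ge\sum_{i\in\mathcal I}\beta_i\dim U_i,
\end{align*}
and equality implies $(\Pi_{U_v})_v\in\cD(A)$.
\item[(ii)] $A$ is an orthogonal direct sum of irreducible balanced representations, each of a dimension compatible with $\beta$.
\item[(iii)] If $A$ is irreducible, then $\cD(A)$ has a basis $D^1,\dots,D^\varrho$ such that $(D^r)^\top D^{r'}+(D^{r'})^\top D^r=2\delta_{rr'}I$.
\end{itemize}
\end{lemma}

The following lemma gives the global law. Notice that the exceptional set does not depend on $A$ or on its dimension.

\begin{lemma}\label{l.mp}
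Let $\varphi$ be continuous on $[0,\infty)$ and let $\delta>0$. There are sets $\Omega_M$ with $\PP(W^{(M)}\in\Omega_M)\to1$ such that, for all $W\in\Omega_M$ and all balanced $A$, the matrix $Y=Y(A,W)$ satisfies
\begin{align*}
\Big|\frac{1}{Md(A)}\Tr\varphi(Y^\top Y)-\int\varphi\,{\rm d}\mu_{\rm mp}\Big|\le\delta .
\end{align*}
\end{lemma}

\section{Determinant of the blow-up: proof of Theorem \ref{t.det}}\label{s.det}
The main estimate of this section is the following.

\begin{prop}\label{p.wegner}
Let $A$ be balanced and irreducible, and let $\cN(\eta)$ be the number of eigenvalues of $Y^\top Y$ in $[0,\eta]$, where $Y=Y(A,W^{(M)})$. There are $s,\eta_0,C>0$ and events $\cG_M$ with $\PP(\cG_M)\to1$ such that, for all large $M$,
\begin{align*}
\E\big[\mathbf 1_{\cG_M}\,\cN(\eta)\big]\le CM\eta^{s/2},\qquad0<\eta\le\eta_0 .
\end{align*}
\end{prop}

With this estimate at hand, we can prove Theorem \ref{t.det}.

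\begin{proof}[Proof of Theorem \ref{t.det}]
By Lemma \ref{l.scaling}, both statements are trivial if $\capa_\beta(A)=0$. Otherwise it suffices to prove them for balanced $A$, with the term $\log\capa_\beta(A)$ omitted. Set $\varphi_\eta(x):=\log\max(x,\eta)$. Then $\int\varphi_\eta\,{\rm d}\mu_{\rm mp}\downarrow-1$ as $\eta\downarrow0$. Since
\begin{align*}
\log|\det Y|^2\le\Tr\varphi_\eta(Y^\top Y),
\end{align*}
part (i) follows from Lemma \ref{l.mp} with a sufficiently small $\eta$.

For (ii), the determinant factorizes over the summands in Lemma \ref{l.tight} (ii), and $d(A)$ is additive. Hence we may assume that $A$ is irreducible. We have
\begin{align*}
\log|\det Y|^2=\Tr\varphi_\eta(Y^\top Y)-\int_0^\eta\cN(u)\,\frac{{\rm d}u}{u}.
\end{align*}
The first term, divided by $Md(A)$, converges in probability to $\int\varphi_\eta\,{\rm d}\mu_{\rm mp}$. By Proposition \ref{p.wegner}, the second term has expectation at most $CM\eta^{s/2}$ on $\cG_M$. We conclude by Markov's inequality, letting first $M\to\infty$ and then $\eta\to0$.
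\end{proof}

It remains to prove Proposition \ref{p.wegner}. From now on $A$ is balanced and irreducible, and constants may depend on it. We discard the vertices with $\alpha_v=0$, and write $\cD=\cD(A)$, $W=W^{(M)}$ and $\ell_0:=\max_{j\in\mathcal J}\alpha_j$.

We identify the target space of $Y$ with $\cH:=\bigoplus_{i\in\mathcal I}\R^{\alpha_i\times M\beta_i}$. The columns of $Y$ fall into independent \emph{blocks} $Z_l:\R^{\alpha_j}\to\cH$, indexed by $l=(j,u)$ with $j\in\mathcal J$ and $u\in[M\beta_j]$. We call $j$ the type of $l$. If $w_{a,u}$ is the $u$-th column of $W_a$, then
\begin{align}\label{block}
Z_l^\top x=\sum_{a:\,j(a)=j}A_a^\top x_{i(a)}w_{a,u},\qquad x=(x_i)\in\cH .
\end{align}
The algebra $\cD$ acts on $\cH$ by $(Dx)_i=D_ix_i$, and $Z_l^\top Dx=D_jZ_l^\top x$. Consequently, for any set $S$ of blocks,
\begin{align*}
\cK_S:=\{x\in\cH:\ Z_l^\top x=0\ \text{for all }l\notin S\}
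\end{align*}
is a $\cD$-submodule. Since $Y$ is square, $\dim\cK_S$ is at least the number of columns in the blocks of $S$.

An \emph{$\ell$-frame} is a tuple $(x^1,\dots,x^\ell)$ such that the $\varrho\ell$ vectors $D^rx^p$ are orthonormal. By Lemma \ref{l.tight} (iii), any unit vector is a $1$-frame. The orthogonal complement of a submodule is again a submodule. Hence every submodule of $\cH$ is spanned by the vectors $D^rx^p$ of some frame. The same holds for the $\cD$-module $\R^{\alpha_j}$, so $\varrho$ divides $\alpha_j$.

For an $\ell$-frame in $\cH$, let $\hat x_i$ be the $\ell\alpha_i\times M\beta_i$ matrix obtained by stacking $x_i^1,\dots,x_i^\ell$. We call $\Gamma=(\Gamma_i)$, $\Gamma_i:=\hat x_i\hat x_i^\top$, its \emph{Gram family}.

\begin{defin}
A submodule of $\cH$ is \emph{$\kappa$-regular} if every $\ell$-frame in it with $\ell\le\ell_0$ satisfies $\Gamma_i\succeq\kappa I$ for all $i\in\mathcal I$.
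\end{defin}

The first lemma shows that kernels are regular. The second shows that a new block is unlikely to be nearly singular on a regular submodule. Both are proved in Appendix \ref{s.appB}.

\begin{lemma}\label{l.kernel}
There are $\varepsilon,\kappa\in(0,1)$ such that, for all large $M$ and every set $S$ of at most $\varepsilon M$ blocks,
\begin{align*}
\PP\big(\|W\|\le C_0\ \text{and $\cK_S$ is not $\kappa$-regular}\big)\le e^{-M}.
\end{align*}
\end{lemma}

\begin{lemma}\label{l.block}
Given $\kappa>0$, there are $s\in(0,1)$ and $C>0$ with the following property. If $l$ has type $j$, and $\cK$ is a deterministic $\kappa$-regular submodule with $\dim\cK\ge q\alpha_j$ for an integer $q\ge1$, then
\begin{align*}
\E\,\lambda_{\min}\big(Z_l^\top\Pi_{\cK}Z_l\big)^{-s}\le C(M/q)^s .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p.wegner}]
Let $r_0:=\lfloor\varepsilon M/2\rfloor$, and fix sets of blocks $S_0\subset S_1\subset\dots\subset S_{r_0}$ with $|S_r|=r$. For each block $l$, let $\cG^l$ be the event that $\cK_{S_{r_0}\cup\{l\}}$ is $\kappa$-regular. This event does not depend on $Z_l$. Set $\cG_M:=\bigcap_l\cG^l$. There are $O(M)$ blocks, so $\PP(\cG_M)\to1$ by (F1) and Lemma \ref{l.kernel}.

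Fix $r\le r_0$, and let $Y_r$ be $Y$ with the blocks in $S_r$ removed. For $l\notin S_r$ of type $j$, put
\begin{align*}
\Theta_l:=Z_l^\top\Pi_{\cK_{S_r\cup\{l\}}}Z_l .
\end{align*}
The module $\cK_{S_r\cup\{l\}}$ is independent of $Z_l$ and has dimension at least $r+\alpha_j$. It is contained in $\cK_{S_{r_0}\cup\{l\}}$, so it is $\kappa$-regular on $\cG^l$. We condition on the other blocks and apply Lemma \ref{l.block} with $q=1+\lfloor r/\alpha_j\rfloor\ge(r+1)/\ell_0$. This gives
\begin{align}\label{theta}
\E\big[\mathbf 1_{\cG^l}\,\lambda_{\min}(\Theta_l)^{-s}\big]\le C\Big(\frac{M}{r+1}\Big)^s .
\end{align}
In particular, all $\Theta_l$ are invertible almost surely on $\cG_M$. Then $Y_r$ is injective, and by Schur's complement formula the diagonal blocks of $(Y_r^\top Y_r)^{-1}$ are the $\Theta_l^{-1}$'s. Since $x\mapsto x^s$ is concave, $\Tr(Y_r^\top Y_r)^{-s}\le\sum_l\Tr\Theta_l^{-s}$. Together with \eqref{theta}, this yields
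\begin{align*}
\E\big[\mathbf 1_{\cG_M}\Tr(Y_r^\top Y_r)^{-s}\big]\le CM\Big(\frac{M}{r+1}\Big)^s .
\end{align*}
At most $r\ell_0$ columns were removed. By Cauchy interlacing,
\begin{align*}
\cN(\eta)\le r\ell_0+\eta^s\,\Tr(Y_r^\top Y_r)^{-s}.
\end{align*}
For $\eta\le\eta_0:=\varepsilon^2/4$, we choose $r=\lfloor M\sqrt\eta\rfloor\le r_0$, which may be $0$. Then $r+1\ge M\sqrt\eta$, and
\begin{align*}
\E\big[\mathbf 1_{\cG_M}\cN(\eta)\big]\le\ell_0M\sqrt\eta+CM\eta^{s/2}\le CM\eta^{s/2}.
\end{align*}
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t.main} and its consequences}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.main}]
Write $d=d(\alpha,\beta)$. Let $A^{(n)}$ and $W^{(M)}$ be random representations of dimensions $n\alpha$ and $M\beta$. We allow them to have different entry distributions $\mu$ and $\nu$, both satisfying Assumption \ref{a.entries}. For $A$ and $W$ of these dimensions, set
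\begin{align*}
F(A):=\frac1n\log\capa_\beta(A),\qquad G(W):=\frac1M\log\capa_\alpha(W),\qquad\Lambda(A,W):=d+\frac{\log|\det Y(A,W)|^2}{nM}.
\end{align*}
Define
\begin{align*}
F_-:=\sup\{u:\ \PP(F(A^{(n)})\ge u)\to1\},\qquad F_+:=\inf\{u:\ \PP(F(A^{(n)})\le u)\to1\},
\end{align*}
where $u$ ranges over $\R$, and define $G_\pm$ in the same way. Clearly $F_-\le F_+$ and $G_-\le G_+$.

\smallskip\noindent$\bullet$ \emph{A lower bound from one fixed $W$.} Let $\delta>0$, and let $\Omega_M$ be as in Theorem \ref{t.det} (i). Fix $M$ and $W\in\Omega_M$. For every $n$ and every $A$ of dimension $n\alpha$,
\begin{align*}
F(A)\ge\Lambda(A,W)-\delta d .
\end{align*}
Now apply Theorem \ref{t.det} (ii) with the weight $\alpha$, the fixed representation $W$ and the random representation $A^{(n)}$. By \eqref{symmetry}, $\Lambda(A^{(n)},W)\toP G(W)$ as $n\to\infty$. Hence
\begin{align}\label{onesided}
F_-\ge G(W)-\delta d\qquad\text{for all $M$ and all $W\in\Omega_M$}.
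\end{align}

\smallskip\noindent$\bullet$ \emph{Convergence.} Let $u<G_+$. Then $\PP(G(W^{(M)})>u)$ does not tend to $0$, while $\PP(W^{(M)}\in\Omega_M)\to1$. So there are $M$ and $W\in\Omega_M$ with $G(W)>u$. By \eqref{onesided}, and since $u$ and $\delta$ are arbitrary, $F_-\ge G_+$. The same argument with the roles exchanged gives $G_-\ge F_+$. Therefore
\begin{align*}
F_-=F_+=G_-=G_+ .
\end{align*}
Thus both sequences converge in probability to the same constant. The first limit does not involve $\nu$ and the second does not involve $\mu$, so the constant depends on neither. This proves the convergence and \eqref{reciprocity}.

\smallskip\noindent$\bullet$ \emph{Finiteness.} Taking $X_i=I$ in \eqref{cap} and using (F1), we see that $F_+<\infty$. If $(\alpha,\beta)$ is not feasible, then $F\equiv-\infty$. Suppose it is feasible, and fix $A$ with $\capa_\beta(A)>0$. By Theorem \ref{t.det} (ii), $\det Y(A,W^{(M)})\ne0$ with probability tending to one. On this event $G(W^{(M)})>-\infty$, by \eqref{symmetry} and Lemma \ref{l.scaling} for the weight $\alpha$. Hence some $W\in\Omega_M$ has $G(W)>-\infty$, and \eqref{onesided} gives $F_->-\infty$.
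\end{proof}

\begin{proof}[Proof of Theorem \ref{t.BL}]
Take the quiver with one source $0$, sinks $1,\dots,k$, and one arrow to each sink. Let $\alpha_0$ and $\beta_0$ be the least common denominators of $y$ and $c$, and put $\alpha_t=\alpha_0y_t$, $\beta_t=\beta_0c_t$. These vectors are compatible, with $d=\alpha_0\beta_0$. For $N=n\alpha_0$, the matrices $A_t=\sqrt{\alpha_0}\,B_t$ form the random representation of dimension $n\alpha$. They are almost surely surjective. Comparing \eqref{Lieb} and \eqref{cap}, we find
\begin{align*}
\capa_\beta(A)=\big(d^N\,\BL(B,c)^{-2}\big)^{\beta_0}.
\end{align*}
Hence the convergence holds with
\begin{align*}
b(y,c)=\frac12\Big(\log d-\frac{\gamma(\alpha,\beta)}{d}\Big).
\end{align*}
Exchanging $y$ and $c$ exchanges $\alpha$ and $\beta$. A representation with positive capacity has surjective maps, as one sees from \eqref{cap}. All the claims now follow from Theorem \ref{t.main}.
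\end{proof}

\begin{proof}[Proof of Corollary \ref{c.haar}]
Take Gaussian $B_t$'s and $O_t=(B_tB_t^\top)^{-1/2}B_t$. A change of variables in \eqref{BLineq} gives
\begin{align*}
\BL(O,c)=\BL(B,c)\prod_t\det(B_tB_t^\top)^{c_t/2}.
\end{align*}
Then \eqref{haar} follows from \eqref{wishart} and $\sum_ty_tc_t=1$, and \eqref{haarrec} follows from $b(y,c)=b(c,y)$. Finally, $\sum_tc_tO_t^\top O_t$ has trace $N$, and so its determinant is at most $1$. Taking $X_t=I$ in \eqref{Lieb} gives $\BL(O,c)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.convex}]
Applying H\"older's inequality to the left side of \eqref{BLineq} shows that $\log\BL(B,c)$ is convex in $c$. Hence $b$ is convex in $c$, and by reciprocity it is convex in $y$.

A point $c$ in the relative interior of $\mathcal P(y)$ lies in the relative interior of a polytope $\mathcal P'\subset\mathcal P(y)$ with the same affine hull, whose vertices are rational and have finite $b$. Rational points are dense in $\mathcal P'$. By a diagonal argument, every subsequence has a further subsequence along which $N^{-1}\log\BL(B,\cdot)$ converges almost surely at all rational points of $\mathcal P'$. These convex functions are then eventually finite on $\mathcal P'$. Finite convex functions that converge on a dense subset of a relatively open convex set converge locally uniformly on it \cite[Theorem 10.8]{Rock}. This proves the claim.
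\end{proof}

\begin{proof}[Proof of Corollary \ref{c.mle}]
Take one sink $i$, one source $j$ and $K$ arrows, with $(\alpha_i,\alpha_j)=(p,q)$ and $(\beta_i,\beta_j)=(q,p)$. Put $A_a=V_a/\sqrt n$. Minimizing first over $\Sigma_2$ and writing $X_i=\Sigma_1^{-1}$, we obtain
\begin{align*}
\frac{\inf\mathcal L}{Kn^2pq}=1-\log(Kpq)+\frac{\log\capa_\beta(A)}{npq}.
\end{align*}
It remains to apply Theorem \ref{t.main}.
\end{proof}

\appendix
\section{Proofs of the lemmas in Section \ref{s.prelim}}

\subsection{Proof of Lemma \ref{l.scaling}}
Write $d=d(A)$. For a family $g=(g_v)$ of invertible matrices, set
\begin{align*}
(g\cdot A)_a:=g_{i(a)}A_ag_{j(a)}^\top,\qquad\chi(g):=\prod_v|\det g_v|^{\beta_v},\qquad\mathsf n(A):=\frac1d\sum_a\beta_{i(a)}\beta_{j(a)}\|A_a\|_2^2 .
\end{align*}
For $W$ of dimension $M\beta$,
\begin{align}\label{covariance}
|\det Y(g\cdot A,W)|=\chi(g)^M|\det Y(A,W)| .
\end{align}
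We claim that
\begin{align}\label{capnorm}
\capa_\beta(A)=\inf_g\frac{\mathsf n(g\cdot A)^d}{\chi(g)^2}.
\end{align}
Indeed, put $X_i=g_i^\top g_i$, and let $L_j$ be the $j$-th matrix in the numerator of \eqref{cap}. Then $\mathsf n(g\cdot A)=d^{-1}\sum_j\beta_j\Tr g_jL_jg_j^\top$. By the AM--GM inequality,
\begin{align*}
\mathsf n(g\cdot A)^d\ge\prod_j\det(g_jL_jg_j^\top)^{\beta_j}.
\end{align*}
This gives one direction of \eqref{capnorm}. The choice $g_j=(L_j+\eta I)^{-1/2}$ with $\eta\downarrow0$ gives the other.

For fixed $W$, the function $|\det Y(\cdot,W)|^2$ is a homogeneous polynomial of degree $2Md$, so it is at most $C_W\,\mathsf n(\cdot)^{Md}$. By \eqref{covariance} and \eqref{capnorm}, $|\det Y(A,W)|^2\le C_W\capa_\beta(A)^M$. This settles the case of zero capacity.

Suppose $\capa_\beta(A)>0$. The ratio in \eqref{capnorm} is unchanged when all $g_i$, $i\in\mathcal I$, are multiplied by a common scalar. So there is a minimizing sequence $g^{(m)}$ with $\mathsf n(g^{(m)}\cdot A)=1$, and then $\chi(g^{(m)})^2\to1/\capa_\beta(A)$. Passing to a subsequence, $g^{(m)}\cdot A\to A^0$. The determinant identity follows from \eqref{covariance}. For any $g$,
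\begin{align*}
\frac{\mathsf n(g\cdot A^0)^d}{\chi(g)^2}=\lim_{m\to\infty}\chi(g^{(m)})^2\,\frac{\mathsf n(gg^{(m)}\cdot A)^d}{\chi(gg^{(m)})^2}\ge1,
\end{align*}
with equality when all $g_v=I$. The vanishing of the derivative at this point is \eqref{balanced} for $A^0$. \qed

\subsection{Proof of Lemma \ref{l.tight}}
Write $P_v=\Pi_{U_v}$. By the definition of $U_j$, we have $P_{i(a)}A_a=P_{i(a)}A_aP_{j(a)}$. Using \eqref{balanced} twice,
\begin{align*}
\sum_i\beta_i\dim U_i&=\sum_a\beta_{i(a)}\beta_{j(a)}\|P_{i(a)}A_aP_{j(a)}\|_2^2\\
&\le\sum_a\beta_{i(a)}\beta_{j(a)}\|A_aP_{j(a)}\|_2^2=\sum_j\beta_j\dim U_j .
\end{align*}
Equality forces $A_aP_{j(a)}=P_{i(a)}A_aP_{j(a)}=P_{i(a)}A_a$. This proves (i).

A projection in $\cD(A)$ splits $A$ into two orthogonal summands. Each satisfies \eqref{balanced}, and taking traces gives \eqref{compatible}. Induction on the total dimension proves (ii).

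The spectral projections of a symmetric element of $\cD(A)$ belong to $\cD(A)$. If $A$ is irreducible, every symmetric element is therefore scalar. The relation $D^\top D'+(D')^\top D=2\langle D,D'\rangle I$ then defines an inner product on $\cD(A)$, and any orthonormal basis satisfies (iii). \qed

\subsection{Proof of Lemma \ref{l.mp}}
On $\{\|W\|\le C_0\}$, the norm of $Y$ is at most $C_0$ times the number of arrows, for every balanced $A$. By (F1) and polynomial approximation, it suffices to consider $\varphi(x)=x^q$ with $q\ge1$. We have
\begin{align}\label{words}
\frac{1}{Md(A)}\Tr(YY^\top)^q=\sum_{\omega}\frac{\Tr\omega(A)}{d(A)}\cdot\frac{\Tr\omega(W)}{M}.
\end{align}
Here $\omega=(a_1,\dots,a_{2q})$ runs over the closed paths in the quiver that start at a sink, and
\begin{align*}
\omega(A):=A_{a_1}A_{a_2}^\top\cdots A_{a_{2q-1}}A_{a_{2q}}^\top .
\end{align*}
The number of paths does not depend on $A$, and $|\Tr\omega(A)|\le d(A)$.

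By the usual moment method for matrices with independent entries (cf.\ \cite[Sections 2.1 and 5.4]{AGZ}), $M^{-1}\Tr\omega(W^{(M)})$ has variance tending to zero. Its expectation is given to leading order by the index walks that traverse a tree with $q$ edges, each edge twice. These trees correspond to the non-crossing pairings $\pi$ of $[2q]$ that pair equal arrows. A tree vertex lying over the quiver vertex $v$ has $M\beta_v$ possible labels. Hence
\begin{align*}
\frac1M\Tr\omega(W^{(M)})\toP\tau(\omega):=\sum_\pi\ \prod_{\text{tree vertices}}\beta_v .
\end{align*}
Let $\Omega_M$ be the set on which $\|W\|\le C_0$ and these finitely many traces are close enough to their limits. On $\Omega_M$, \eqref{words} is within $\delta$ of $d(A)^{-1}\sum_\omega\tau(\omega)\Tr\omega(A)$, for all balanced $A$.

To evaluate this sum, fix $\pi$ and sum over $\omega$. A leaf of the tree other than the root corresponds to a pair of adjacent positions. Summing over its arrow, with the factor $\beta_v$ of the leaf, produces one of the two identity matrices in \eqref{balanced}. We remove leaves until only the root remains, which contributes $\sum_i\beta_i\alpha_i=d(A)$. Thus each non-crossing pairing contributes $1$ after normalization. The total is the $q$-th Catalan number, as required. \qed

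\section{Proofs of the lemmas in Section \ref{s.det}}\label{s.appB}
For $\ell\le\ell_0$, let $\hat A_a:=I_\ell\otimes A_a$. The representation $\hat A$ is balanced, and $\cD(\hat A)$ consists of the $\ell\times\ell$ matrices with entries in $\cD$. Let $x=(x^1,\dots,x^\ell)$ be any deterministic tuple in $\cH$, with Gram family $\Gamma$ defined as for frames. By \eqref{block}, for a block $l$ of type $j$, the vector $T_l(x):=(Z_l^\top x^p)_{p\le\ell}\in\R^{\ell\alpha_j}$ is linear in the entries of $W$ that belong to this block, and
\begin{align}\label{cov}
\mathrm{Cov}\big(T_l(x)\big)=\frac1M\sum_{a:\,j(a)=j}\hat A_a^\top\Gamma_{i(a)}\hat A_a .
\end{align}

\subsection{Proof of Lemma \ref{l.kernel}}
Set $\varepsilon:=1/(2\ell_0^2)$ and fix $\ell\le\ell_0$. The inner products $\langle D^rx^p,D^{r'}x^{p'}\rangle$ are linear functions of the Gram family. Let $\mathcal C$ be the set of positive semidefinite families $(\Gamma_i)$ for which these functions take the values required of a frame. This set is compact and does not depend on $M$. For large $M$, each of its elements is the Gram family of a frame. We call $\Gamma\in\mathcal C$ singular if some $\Gamma_i$ is singular.

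\smallskip\noindent$\bullet$ \emph{A surplus of equations.} Fix a singular $\Gamma^0\in\mathcal C$. Let $U_i$ be the range of $\Gamma_i^0$, and define $U_j$ as in Lemma \ref{l.tight} (i) for $\hat A$. With $u:=\sum_i\beta_i\dim U_i$, we claim that
\begin{align}\label{surplus}
\sum_j\beta_j\dim U_j\ge u+1 .
\end{align}
Otherwise $P=(\Pi_{U_v})_v$ belongs to $\cD(\hat A)$, and $P\ne I$. A frame with Gram family $\Gamma^0$ satisfies $(I-P_i)\hat x_i=0$ for all $i$. A nonzero row of $I-P$, viewed as a matrix over $\cD$, then gives a nontrivial linear relation among the vectors $D^rx^p$. This contradicts their orthonormality.

\smallskip\noindent$\bullet$ \emph{Excluding a neighbourhood of $\Gamma^0$.} In this step, constants may depend on $\Gamma^0$ but not on $\delta$, $M$ or $S$. Let $\mathcal X$ be the set of tuples $x'$ of norm at most $\sqrt\ell$ such that the columns of $\hat x_i'$ lie in $U_i$ and $\hat x_i'(\hat x_i')^\top\succeq\Gamma_i^0/2$ for all $i$. It lies in a linear space of dimension $Mu$. So for $\delta<1$ it has a $\delta$-net $\mathcal X_\delta\subset\mathcal X$ with at most $(C/\delta)^{Mu}$ points.

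Suppose that $\|W\|\le C_0$ and that $\cK_S$ contains a frame $x$ with $\max_i\|\Gamma_i-\Gamma_i^0\|<\delta^2$. Project the columns of each $\hat x_i$ onto $U_i$. This moves $x$ by at most $C\delta$, and for small $\delta$ the result lies in $\mathcal X$. Since $\|Y\|\le C$, some $x'\in\mathcal X_\delta$ satisfies
\begin{align}\label{small}
\sum_{l\notin S}\|T_l(x')\|_2^2\le C\delta^2 .
\end{align}

Fix $x'\in\mathcal X_\delta$. The matrix $\sum_{a:\,j(a)=j}\hat A_a^\top\Gamma^0_{i(a)}\hat A_a$ has range $U_j$. Hence by \eqref{cov}, for $l$ of type $j$, the vector $T_l(x')$ takes values in $U_j$ and has covariance at least $(CM)^{-1}\Pi_{U_j}$. These vectors are independent for different $l$. Since $\dim U_j\le\ell_0^2$, \eqref{surplus} shows that their total dimension $m$ over $l\notin S$ satisfies
\begin{align*}
m\ge M(u+1)-\varepsilon M\ell_0^2=M\big(u+\tfrac12\big).
\end{align*}
By (F2), their joint density is at most $(C\sqrt M)^m$. A ball of radius $C\delta$ in $\R^m$ has volume at most $(C\delta/\sqrt m)^m$, and $m\ge M/2$. For small $\delta$, the probability of \eqref{small} is therefore at most $(C\delta)^m\le(C\delta)^{M(u+1/2)}$. The union bound over $\mathcal X_\delta$ gives
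\begin{align*}
(C/\delta)^{Mu}(C\delta)^{M(u+1/2)}\le(C\sqrt\delta)^M\le e^{-2M},
\end{align*}
provided that $\delta=\delta(\Gamma^0)$ is small enough.

\smallskip\noindent$\bullet$ \emph{Compactness.} The singular elements of $\mathcal C$ form a compact set, so finitely many of these open neighbourhoods cover it. Their complement in $\mathcal C$ is compact and contains no singular family. On it, $\min_i\lambda_{\min}(\Gamma_i)$ is bounded below by some $\kappa>0$. A union bound over the finitely many neighbourhoods and over $\ell\le\ell_0$ completes the proof. \qed

\subsection{Proof of Lemma \ref{l.block}}
Let $\ell:=\alpha_j/\varrho$. The module $\cK$ contains a $q\ell$-frame, which we split into $q$ $\ell$-frames. They span mutually orthogonal submodules $E_1,\dots,E_q$, each of dimension $\alpha_j$. Hence
\begin{align*}
\lambda_{\min}\big(Z_l^\top\Pi_{\cK}Z_l\big)\ge\sum_{e=1}^q\lambda_{\min}\big(Z_l^\top\Pi_{E_e}Z_l\big).
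\end{align*}
By the convexity of $x\mapsto x^{-s}$, it suffices to prove the case $q=1$ for one such submodule $E$, spanned by a frame $x$.

Put $T=(T^1,\dots,T^\ell):=\sqrt M\,T_l(x)\in\R^m$, where $m=\ell\alpha_j$. Let $H(T)$ be the $\alpha_j\times\alpha_j$ matrix with columns $D^r_jT^p$. The vectors $D^rx^p$ form an orthonormal basis of $E$, and $Z_l^\top$ commutes with $\cD$. Therefore
\begin{align*}
M\,Z_l^\top\Pi_EZ_l=H(T)H(T)^\top .
\end{align*}
The polynomial $\det H(T)$ depends only on $A$ and $j$. It is not identically zero, because $H(T)$ is orthogonal when $T$ is an $\ell$-frame of $\R^{\alpha_j}$.

By \eqref{cov}, \eqref{balanced} and $\kappa$-regularity, $\mathrm{Cov}(T)\succeq(\kappa/\max_v\beta_v)I$ and $\E\|T\|_2^2\le C$. By (F2), $T$ has a density bounded by $C$. Let $\sigma$ be the least singular value of $H(T)$. If $\sigma\le\eta$ and $\|T\|_2\le R$ with $R\ge1$, then $|\det H(T/R)|\le C\eta$. Chebyshev's inequality and (F3) give
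\begin{align*}
\PP(\sigma\le\eta)\le CR^{-2}+CR^m\eta^\theta .
\end{align*}
For $\eta<1$ we take $R=\eta^{-\theta/(m+2)}$, and obtain $\PP(\sigma\le\eta)\le C\eta^{2\theta/(m+2)}$. Hence $\E\,\sigma^{-2s}\le C$ for any $s<\min\{1,\theta/(m+2)\}$. Since there are finitely many types $j$, one $s$ serves for all of them. This proves the lemma. \qed

\end{document}
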